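\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\bar h}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{definition}{Definition}

\begin{document}
\title{Optimal complete minors in random subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph of average degree at least $k$, and form $G_p$ by retaining its edges independently with probability $p$. We determine, up to an absolute constant factor and throughout the supercritical regime, how large a complete minor $G_p$ is guaranteed to contain. With high probability there is one of order $\Omega(\eps^{3/2}\sqrt{k})$ when $p=\frac{1+\eps}{k}$ with $\eps\le1$ and $\eps^3k\to\infty$, and one of order $\Omega(k\sqrt{p/\log(kp)})$ when $p\ge\frac2k$. The case of constant $\eps$ and minimum degree $k$ answers a question of Erde, Kang and Krivelevich.
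\end{abstract}

\maketitle

\section{Introduction}
In the binomial random graph $G(n,p)$, each pair from a set of $n$ vertices forms an edge independently with probability $p$. As $p$ passes $\frac1n$ a giant component appears, and with it long cycles and large complete minors. It is natural to ask how much of this depends on the host graph being complete. Given any graph $G$, write $G_p$ for the random subgraph in which the edges of $G$ are present independently with probability $p$.

If $G$ has minimum degree at least $k$ and $p=\frac{1+\eps}{k}$ for a constant $\eps>0$, then with high probability\footnote{That is, with probability tending to one as $k\to\infty$. We abbreviate this to whp.} $G_p$ is non-planar \cite{FK13} and has a path \cite{KS13} and a cycle \cite{KSa14} of length $\Omega(k)$. Recent work requires only that the \emph{average} degree is at least $k$. Under this assumption Christoph, Morawski and Wigderson \cite{CMW26} found a component of order $\Omega(k)$, and Hou and Yin \cite{HY26} found a cycle of length $\Omega(k)$. Such results do not follow by passing to a subgraph of large minimum degree, since that can halve the degree and make $p$ subcritical.

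Our subject is the \emph{Hadwiger number} $h(G)$, the largest integer $s$ such that $K_s$ is a minor of $G$. For $\frac1k<p\le1$, put
\[
t(k,p):=\begin{cases}
\eps^{3/2}\sqrt{k} & \text{if } p=\frac{1+\eps}{k}\text{ with }0<\eps\le1,\\[4pt]
k\sqrt{\dfrac{p}{\log(kp)}} & \text{if } p>\frac2k.
\end{cases}
\]
Following work of Bollob\'as, Catlin and Erd\H{o}s \cite{BCE80} on constant $p$, Fountoulakis, K\"uhn and Osthus determined the order of the Hadwiger number of the binomial random graph.

\begin{theorem}[\cite{FKO08,FKO09}]\label{t:FKO}
If $\frac1k<p\le\frac12$ and $(kp-1)^3k\to\infty$, then whp $h(G(k,p))=\Theta(t(k,p))$.
\end{theorem}

Frieze and Krivelevich \cite{FK13} raised the corresponding problem for general host graphs. As far as we know, the best bound to date is that of Erde, Kang and Krivelevich.

\begin{theorem}[\cite{EKK21}]\label{t:EKK}
Fix $\eps>0$ and let $p=\frac{1+\eps}{k}$. If $G$ has minimum degree at least $k$, then whp $h(G_p)=\Omega\big(\sqrt{k/\log k}\big)$. If moreover $|G|=O(k)$, then whp $h(G_p)=\Omega(\sqrt k)$.
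\end{theorem}

They asked \cite[Question 4]{EKK21} whether the second bound holds without the restriction on $|G|$. We show that it does. In fact the lower bound of Theorem~\ref{t:FKO} holds for every host graph of average degree at least $k$, over the whole range of $p$.

\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ such that, for every graph $G$ of average degree at least $k>1$ and every $\frac1k<p\le1$,
\[
\PP\big(h(G_p)<c\,t(k,p)\big)\le 2e^{-c\,t(k,p)}.
\]
\end{theorem}

The case of $p$ close to $\frac1k$ reads as follows. The statement about the genus holds because the genus is minor-monotone and $K_s$ has genus $\Omega(s^2)$ for $s\ge5$.

\begin{corollary}\label{c:main}
Let $G$ have average degree at least $k$, and let $p=\frac{1+\eps}{k}$, where $0<\eps\le1$ and $\eps^3k\to\infty$. Then whp $h(G_p)=\Omega(\eps^{3/2}\sqrt k)$, and $G_p$ has genus $\Omega(\eps^3k)$.
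\end{corollary}

The order of magnitude in Theorem~\ref{t:main} is best possible. For $p\le\frac12$ this is shown by $G=K_{k+1}$ and Theorem~\ref{t:FKO}. For larger $p$ it is shown by a typical instance of $G(3k,\frac12)$, whose Hadwiger number is $O(k/\sqrt{\log k})$. The condition $\eps^3k\to\infty$ is needed even for non-planarity \cite{LPW94}. Also, while the threshold for large components is governed by the spectral radius \cite{CMW26}, stars show that the spectral radius cannot replace the average degree here. At $p=1$ Theorem~\ref{t:main} becomes the theorem of Kostochka \cite{K84} and Thomason \cite{T84}, which we use in the proof.

We have not tried to optimise $c$. When $kp\to\infty$ and $p\to0$, the complete graph may even be asymptotically extremal.

\begin{question}
Let $G$ have average degree at least $k$, and suppose that $kp\to\infty$ and $p\to0$. Is $h(G_p)\ge(1-o(1))\,t(k,p)$ whp?
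\end{question}

Theorem~\ref{t:main} rests on a statement about arbitrary random graphs with independent edges. It says that, among those with a given expected density and a given upper bound on the edge probabilities, the binomial random graph has the smallest Hadwiger number up to a constant factor.

\begin{lemma}\label{l:key}
There are absolute constants $D_0\ge2$ and $c_0>0$ with the following property. Let $D\ge D_0$ and $0<q\le1$. Let $\Gamma$ be a random graph on $n$ vertices whose edges appear independently, each with probability at most $q$, and suppose that $\EE(e(\Gamma))\ge Dn$. Then
\[
\PP(h(\Gamma)<s)\le e^{-s},\qquad\text{where } s:=\frac{c_0D}{\sqrt{q\log D}}.
\]
\end{lemma}

The logarithm in Theorem~\ref{t:EKK} comes from contracting trees of order about $\sqrt k$ and applying the Kostochka--Thomason bound to the resulting minor. Deterministic results on minors of large average degree, such as the recent one of Wang and Yang \cite{WY26}, incur the same loss when converted to complete minors. We instead contract stars of constant size, repeatedly and in the \emph{host}, so that most of the randomness is still available after each contraction. Each step multiplies the target $D/\sqrt{q\log D}$ by a constant larger than one, unless the host has a small dense part, where we build the complete minor directly. This is a probabilistic version of the density increment method of Norin, Postle and Song \cite{NPS23}, to whom the alternatives of a small dense subgraph, an unbalanced bipartite subgraph and a denser minor are due.

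Section~\ref{s:prelim} sets up a weighted model and collects some tools. In Section~\ref{s:key} we prove Lemma~\ref{l:key}, assuming a special case for dense hosts, and in Section~\ref{s:general} we deduce Theorem~\ref{t:main}. The dense case is proved in Section~\ref{s:dense}.

\subsection*{Notation} Graphs are finite, simple and have at least one vertex, so $h(G)\ge1$. Logarithms are natural. We write $|G|$ for the order of $G$ and $e_G(U)$ for the number of edges of $G$ inside $U$. A vertex set is \emph{connected} in a graph if it is non-empty and induces a connected subgraph.

\section{Preliminaries}\label{s:prelim}
We often use that $\frac s2\le1-e^{-s}\le s$ for $0\le s\le1$. We also use the following consequence of Chebyshev's inequality: if $X$ is a sum of independent indicator variables, then
\begin{equation}\label{e:cheb}
\PP\big(X\ge\tfrac12\EE(X)\big)\ge\tfrac34\qquad\text{whenever }\EE(X)\ge16.
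\end{equation}

\begin{definition}
A \emph{weighting} $x$ on a finite non-empty set $V$ assigns a weight $x(e)\ge0$ to each pair $e$ of distinct elements of $V$. Its total weight is $\|x\|$, and $x(A,B)$ is the total weight between disjoint sets $A$ and $B$. We call $x$ a \emph{$(D,q)$-weighting} if $\|x\|\ge D|V|$ and all weights are at most $q$.

Let $\Gamma(x)$ be the random graph on $V$ containing each pair $e$ independently with probability $1-e^{-x(e)}$. Put $\hb(x):=\EE\big(h(\Gamma(x))\big)$, and let $\varphi(D,q)$ be the infimum of $\hb(x)$ over all $(D,q)$-weightings $x$.
\end{definition}

For a graph $G$, the weighting $pG$ gives weight $p$ to the edges of $G$ and weight $0$ to other pairs. Lowering weights or deleting vertices cannot increase $\hb$. The union of independent copies of $\Gamma(x)$ and $\Gamma(y)$ is distributed as $\Gamma(x+y)$.

Given a family $\mathcal S$ of disjoint vertex sets, the \emph{contraction of $x$ to $\mathcal S$} is the weighting on $\mathcal S$ in which the pair $\{S,S'\}$ has weight $x(S,S')$. Sprinkling then takes the following form.

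\begin{lemma}\label{l:sprinkle}
Suppose that with probability at least $\pi$ there is a family $\mathcal S$ of disjoint connected sets in $\Gamma(x/2)$ such that the contraction $y$ of $x/2$ to $\mathcal S$ satisfies $\hb(y)\ge s$. Then $\hb(x)\ge\pi s$.
\end{lemma}
\begin{proof}
Write $\Gamma(x)$ as a union of two independent copies of $\Gamma(x/2)$, and find $\mathcal S$ in the first. Given the first copy, the edges of the second between members of $\mathcal S$ yield a minor of $\Gamma(x)$ distributed as $\Gamma(y)$.
\end{proof}

Next we recall the Kostochka--Thomason bound.

\begin{lemma}[\cite{K84,T84}]\label{l:KT}
There is an absolute constant $\kappa>0$ such that every graph $G$ of average degree at least $d\ge2$ has $h(G)\ge\kappa d/\sqrt{\log d}$.
\end{lemma}

If $x$ is a $(D,1)$-weighting on $V$ with $D\ge32$, then $\Gamma(x)$ has at least $D|V|/2$ edges in expectation. By \eqref{e:cheb}, its average degree is at least $D/2$ with probability at least $\frac34$. This gives the following.

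\begin{corollary}\label{c:KT}
If $D\ge32$, then $\varphi(D,1)\ge\kappa D/(4\sqrt{\log D})$.
\end{corollary}

We will find long paths by a well-known property of depth-first search.

\begin{lemma}[see \cite{BKS12}]\label{l:path}
If $G$ has $n>2s$ vertices and any two disjoint sets of $s$ vertices are joined by an edge, then $G$ has a path on at least $n-2s$ vertices.
\end{lemma}
\begin{proof}
At some moment of a depth-first search there are equally many finished and undiscovered vertices. No edge joins these two sets, so each has fewer than $s$ elements. The other vertices form a path.
\end{proof}

The last lemma of this section allows us to work with expectations throughout. Its proof is a tensorisation argument in the style of Maurey \cite{M91}.

\begin{lemma}\label{l:conc}
If all weights of $x$ are at most $1$, then $\EE\big(e^{-h(\Gamma(x))}\big)\le e^{-\hb(x/4)}$.
\end{lemma}
\begin{proof}
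Deleting an edge lowers the Hadwiger number by at most one, since it suffices to discard one branch set. We prove the inequality with $h$ replaced by any function $f$ of graphs on $V$ such that $0\le f(H+e)-f(H)\le1$ for all $H$ and $e$. We use induction on the number of pairs of positive weight, the case of no such pairs being trivial.

Take a pair $e$ of weight $s>0$, and obtain $x'$ from $x$ by setting this weight to zero. Let $\mu:=\EE f(\Gamma(x'/4))$ and $\mu+a:=\EE f(\Gamma(x'/4)+e)$, so that $0\le a\le1$. Applying the induction hypothesis to $f$ and to $H\mapsto f(H+e)$ gives
\[
\EE\big(e^{-f(\Gamma(x))}\big)\le e^{-s}e^{-\mu}+(1-e^{-s})e^{-\mu-a}
=e^{-\mu}\big(1-(1-e^{-s})(1-e^{-a})\big)\le e^{-\mu-sa/4}.
\]
On the other hand, $\EE f(\Gamma(x/4))=\mu+(1-e^{-s/4})a\le\mu+sa/4$.
\end{proof}

\section{Contracting stars: proof of Lemma \ref{l:key}}\label{s:key}
We will need the following result for dense hosts, which is proved in Section~\ref{s:dense} using only Section~\ref{s:prelim}.

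\begin{lemma}\label{l:dense}
For every $\alpha>0$ there are $C_\alpha\ge2$ and $c_\alpha>0$ such that, if $G$ has $n$ vertices and at least $\alpha n^2$ edges and $C_\alpha/n\le p\le1$, then
\[
\hb(pG)\ge c_\alpha n\sqrt{\frac{p}{\log(np)}}.
\]
\end{lemma}

Our aim is to increase $D/\sqrt q$ by contraction. This is easiest for an unbalanced bipartite weighting, where we can multiply both $D$ and $q$ by about the ratio of the sizes of the two sides.

\begin{lemma}\label{l:unbalanced}
Let $L$ be a positive integer, $D\ge128$ and $0<q\le1$. Let $x$ have all weights at most $q$, and suppose that $x(A,B)\ge D(|A|+L|B|)>0$ for some disjoint sets $A$ and $B$. Then
\[
\hb(x)\ge\tfrac12\,\varphi(LD/32,\,Lq).
\]
\end{lemma}
\begin{proof}
Choose $A$ and $B$ with $|A|+|B|$ minimal. Then $x(a,B)\ge D$ for all $a\in A$ and $x(b,A)\ge LD$ for all $b\in B$.

We go through the vertices $b\in B$ in turn, choosing for each a set of leaves $X_b\subseteq A$, which is empty unless stated otherwise. Let $X$ be the union of the sets chosen so far. If $x(b,X)\ge LD/2$, call $b$ \emph{blocked}. Otherwise $x(b,A\setminus X)\ge LD/2$, and we expose the edges of $\Gamma(x/2)$ between $b$ and $A\setminus X$. Their expected number is at least $LD/8\ge16L$, so by \eqref{e:cheb} there are at least $L$ of them with probability at least $\frac34$. In that case we call $b$ \emph{full} and let $X_b$ consist of $L$ of the neighbours found.

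By Markov's inequality, with probability at least $\frac12$ at least half of the vertices of $B$ are blocked or full. Suppose this happens. Then a quarter of them are blocked or a quarter of them are full, and in both cases the final set $X$ satisfies $x(X,B)\ge LD|B|/8$. Define a weighting $y$ on $B$ by
\[
y(bb'):=\tfrac12\big(x(X_b,b')+x(X_{b'},b)\big)\le Lq.
\]
It is bounded above by the contraction of $x/2$ to the connected sets $X_b\cup\{b\}$, and
\[
\|y\|=\frac12\Big(x(X,B)-\sum_{b\in B}x(X_b,b)\Big)\ge\frac12\Big(\frac{LD}{8}-L\Big)|B|\ge\frac{LD}{32}|B|.
\]
Lemma~\ref{l:sprinkle} completes the proof.
\end{proof}

If there is no small dense part, then a first round of contractions produces an unbalanced weighting without increasing $q$. For the rest of this section fix $L:=2^{40}$.

\begin{lemma}\label{l:increment}
Let $D\ge L^2$ and $0<q\le1$. Every $(D,q)$-weighting $x$ satisfies at least one of the following:
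\begin{enumerate}[(i)]
\item\label{i:dense} there are disjoint sets $Y,Z$ with $|Y\cup Z|\le LD/q$ and $x(Y,Z)\ge D^2/(256q)$;
\item\label{i:gain} $\hb(x)\ge\frac14\,\varphi(2^{23}D,\,2^{40}q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (\ref{i:dense}) fails. We are free to lower weights and delete vertices.

A weighting on $V$ of total weight at least $d|V|>0$ has a non-empty restriction in which every vertex meets weight at least $d$, as one sees by deleting offending vertices one at a time. Keep only the weights across a bipartition carrying at least half of $\|x\|$, and apply this observation with $d=D/2$. Scale down the weights at each vertex of the larger remaining side so that it meets weight exactly $D/2$, and apply the observation again with $d=D/4$. We are left with a bipartite weighting, still called $x$, whose sides $A$ and $B$ satisfy
\begin{equation}\label{e:degrees}
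D/4\le x(a,B)\le D/2\quad(a\in A),\qquad x(b,A)\ge D/4\quad(b\in B).
\end{equation}
In particular $|B|\ge D/4\ge16L$, so $m:=\lceil|B|/(16L)\rceil$ satisfies $mL\le|B|/8$.

\subsubsection*{Bad vertices}
For $S\subseteq A$ with $|S|\le L$, let
\[
Z(S):=\{b\in B\colon x(S,b)\ge q\}\qquad\text{and}\qquad g(S):=\sum_{b\in B}\min\{x(S,b),2q\}.
\]
By \eqref{e:degrees}, $|Z(S)|\le LD/(2q)$. Call $a\in A$ \emph{$S$-bad} if $x(a,Z(S))\ge D/8$. Fewer than $D/(32q)$ vertices are $S$-bad, as otherwise $\lceil D/(32q)\rceil$ of them together with $Z(S)$ would satisfy (\ref{i:dense}). Hence each $b\in B$ sends weight at most $D/32$ to the $S$-bad vertices. If $a\notin S$ is not $S$-bad, then
\begin{equation}\label{e:g}
g(S\cup\{a\})\ge g(S)+x\big(a,B\setminus Z(S)\big)\ge g(S)+D/8.
\end{equation}

\subsubsection*{Building the stars}
Write $\Gamma(x/2)$ as the union of independent copies $\Gamma_1,\dots,\Gamma_L$ of $\Gamma(x/(2L))$. We make $m$ attempts to build a star with $L$ leaves. At the start of attempt $i$, let $X\subseteq A$ be the set of leaves of the stars completed so far. Since $|X|\le|B|/8$, we have $x(X,B)\le D|B|/16$, so at most half of the vertices $b\in B$ have $x(b,X)>D/8$. We can therefore pick a centre $b_i\in B\setminus\{b_1,\dots,b_{i-1}\}$ with $x(b_i,A\setminus X)\ge D/8$.

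Start with $X_i=\emptyset$. For $j=1,\dots,L$, look for a neighbour of $b_i$ in $\Gamma_j$ which lies in $A\setminus(X\cup X_i)$ and is not $X_i$-bad, and add one such neighbour to $X_i$. If there is none, abandon the attempt. The eligible vertices receive weight at least $D/8-L-D/32\ge D/16$ from $b_i$, and the edges of $\Gamma_j$ at $b_i$ have not been exposed before. So, whatever the earlier outcomes, the attempt is abandoned with probability at most $Le^{-D/(32L)}\le\frac14$.

With probability at least $\frac12$, at least $m/2$ stars are completed. Suppose this happens. By \eqref{e:g}, each completed star has $g(X_i)\ge LD/8$.

\subsubsection*{Contracting the stars}
Let $I$ contain the index of each completed star independently with probability $\frac12$, and put $B':=B\setminus\{b_i\colon i\in I\}$. For a completed star $i$ and a vertex $b\in B\setminus\{b_i\}$, the probability that $i\in I$ and $b\in B'$ is at least $\frac14$. Hence for some choice of $I$,
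\[
\sum_{i\in I}\sum_{b\in B'}\min\{x(X_i,b),2q\}\ge\frac14\cdot\frac m2\Big(\frac{LD}{8}-2\Big)\ge\frac{mLD}{80}\ge\frac{D|B|}{1280}.
\]
Define a bipartite weighting $y$ between $B'$ and $I$ by $y(bi):=\frac12\min\{x(X_i,b),2q\}\le q$. It is bounded above by the contraction of $x/2$ to the stars indexed by $I$ and the singletons of $B'$. As $|B'|+L|I|\le\frac98|B|$, we have
\[
y(B',I)\ge\frac{D|B|}{2560}\ge2^{-12}D\big(|B'|+L|I|\big).
\]
Lemma~\ref{l:unbalanced} gives $\hb(y)\ge\frac12\varphi(2^{-17}LD,Lq)$, and (\ref{i:gain}) follows from Lemma~\ref{l:sprinkle}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
Set $\alpha:=1/(512L^2)$, and let
\[
D_1:=\max\Big\{L^2,\frac{C_\alpha}{\alpha L}\Big\},\qquad c_1:=\min\Big\{\frac{\kappa}{4\sqrt L},\frac{c_\alpha}{32}\Big\}.
\]
We first show that
\begin{equation}\label{e:phi}
\varphi(D,q)\ge\frac{c_1D}{\sqrt{q\log D}}\qquad\text{for all }D\ge D_1\text{ and }0<q\le1,
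\end{equation}
by induction on the integer $j\ge0$ with $L^{-j-1}<q\le L^{-j}$. The case $j=0$ follows from Corollary~\ref{c:KT}. Let $j\ge1$, and apply Lemma~\ref{l:increment} to a $(D,q)$-weighting $x$.

If (\ref{i:gain}) holds, then the induction hypothesis and $\log(2^{23}D)\le2\log D$ give
\[
\hb(x)\ge\frac14\cdot\frac{c_12^{23}D}{\sqrt{2^{40}q\cdot2\log D}}\ge\frac{c_1D}{\sqrt{q\log D}}.
\]

If (\ref{i:dense}) holds, restrict $x$ to $Y\cup Z$ and add vertices meeting no weight until there are $n:=\lfloor LD/q\rfloor$ vertices. This does not increase $\hb$. The total weight is at least $D^2/(256q)\ge2\alpha qn^2$. Pairs of weight less than $p:=2\alpha q$ contribute at most $\alpha qn^2$, so the graph $G$ of pairs of weight at least $p$ has at least $\alpha n^2$ edges. Since $n\ge LD/(2q)$, we have $C_\alpha\le\alpha LD\le np\le D$. By Lemma~\ref{l:dense},
\[
\hb(x)\ge\hb(pG)\ge c_\alpha\frac{LD}{2q}\sqrt{\frac{2\alpha q}{\log D}}=\frac{c_\alpha}{32}\cdot\frac{D}{\sqrt{q\log D}}.
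\]
This proves \eqref{e:phi}.

Now take $D_0:=4D_1$ and $c_0:=c_1/8$. Given $\Gamma$ as in the lemma, let $x(e):=\PP(e\in\Gamma)$. We can couple the graphs so that $\Gamma\supseteq\Gamma(x)$. As $x/4$ is a $(D/4,q)$-weighting, \eqref{e:phi} gives $\hb(x/4)\ge2s$. By Markov's inequality and Lemma~\ref{l:conc},
\[
\PP(h(\Gamma)<s)\le e^{s}\,\EE\big(e^{-h(\Gamma(x))}\big)\le e^{-s}.\qedhere
\]
\end{proof}

\section{The general case: proof of Theorem \ref{t:main}}\label{s:general}
When $kp$ is large, Lemma~\ref{l:key} applies to $G_p$ itself. When $p=\frac{1+\eps}{k}$ we follow the two-round plan of \cite{FK13,EKK21}: the first round provides connected sets with many edges of $G$ between them, and the second round sprinkles onto those edges. Thanks to Lemma~\ref{l:key}, sets of order about $\eps^{-2}$ will suffice. We find them by a depth-first search, in the spirit of Krivelevich and Sudakov \cite{KS13}.

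To cope with irregular degrees we put weights on the vertices, an idea used by Christoph, Morawski and Wigderson \cite{CMW26} with the weights coming from an eigenvector. We need different weights, for which every vertex gains the same \emph{additive} amount. We write $w(U):=\sum_{u\in U}w(u)$.

\begin{lemma}\label{l:weights}
Let $G$ have average degree at least $k$, and let $p=\frac{1+\eps}{k}$ with $\eps>0$. There are a non-empty set $W\subseteq V(G)$ and a function $w\colon W\to(0,1]$ such that
\[
p\,w\big(N_G(v)\cap W\big)\ge w(v)+\frac\eps2\qquad\text{for every }v\in W.
\]
\end{lemma}
\begin{proof}
Maximise
\[
\Phi(w):=p\sum_{uv\in E(G)}w(u)w(v)-\frac12\sum_{v\in V(G)}\big(w(v)^2+\eps w(v)\big)
\]
over $w\in[0,1]^{V(G)}$. Since $\Phi(\mathbf1)=p\,e(G)-\frac{1+\eps}{2}|G|\ge0=\Phi(\mathbf0)$, there is a non-zero maximiser $w$. Let $W$ be its support. For $v\in W$ we may decrease $w(v)$, so the partial derivative of $\Phi$ with respect to $w(v)$ is non-negative at $w$. This is the required inequality.
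\end{proof}

\begin{lemma}\label{l:pieces}
Let $G$ have average degree at least $k$, let $p=\frac{1+\eps}{k}$ with $0<\eps\le1$, and let $\ell$ be an integer with $16/\eps\le\ell\le\eps k/100$. With probability at least $1-\exp(-\eps^3k/25600)$ there are disjoint sets $A_1,\dots,A_r$, with $r\ge2$, such that
\begin{itemize}
\item each $A_i$ is connected in $G_p$ and $\ell\le|A_i|\le2\ell$; and
\item at least $\eps k\ell r/32$ edges of $G$ join two different sets $A_i$.
\end{itemize}
\end{lemma}
\begin{proof}
The hypotheses imply that $p\le\frac12$. Take $W$ and $w$ from Lemma~\ref{l:weights}, and note that $|W|\ge\eps/(2p)\ge\eps k/4$. For each $v\in W$ fix an ordered list $N'(v)\subseteq N_G(v)\cap W$ which is minimal subject to the first inequality below. The second follows from minimality:
\begin{equation}\label{e:list}
w(v)+\frac\eps2\le p\,w(N'(v))\le2.
\end{equation}

\subsubsection*{The search}
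When a vertex $v$ is discovered it receives the \emph{cluster} $C(v):=\{v\}$. We then \emph{process} $v$ by considering each $u\in N'(v)$ in order.
\begin{enumerate}[(a)]
\item If $u$ has already been discovered, we \emph{skip} the pair $(v,u)$.
\item Otherwise we \emph{query} $(v,u)$, that is, we expose whether $vu$ is an edge of $G_p$. If it is, we discover $u$ and process it. Afterwards, unless $C(u)$ has been sealed, we add $C(u)$ to $C(v)$.
\item If now $|C(v)|\ge\ell$, we \emph{seal} $C(v)$ and stop processing $v$. The remaining pairs $(v,u')$ with $u'\in N'(v)$ are \emph{abandoned}.
\end{enumerate}
We begin by discovering and processing an arbitrary root in $W$. Whenever a root has been fully processed, we stop if at least $\eps k/100$ vertices have been discovered in total. Otherwise we start again from an undiscovered root in $W$.

No edge is queried twice. Let $F$ be the final set of discovered vertices, so that $|F|\ge\eps k/100$, and let $A_1,\dots,A_r$ be the sealed clusters. They are disjoint and connected in $G_p$, and each has between $\ell$ and $2\ell$ vertices. In particular $r\le|F|/\ell$.

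\subsubsection*{The queries}
At any stage, let $\tau$ be the sum of $p\,w(u)$ over all queries $(v,u)$ made so far, and let $\sigma$ be the sum of $w(u)$ over those that found an edge. Put $\theta:=\eps/16$. If $\xi$ is a Bernoulli variable with mean $p$ and $0\le a\le1$, then
\[
\EE\big(e^{-\theta a\xi}\big)\le\exp\big(-p(1-e^{-\theta a})\big)\le\exp\big(-\theta pa+\theta^2pa/2\big).
\]
Therefore $M:=\exp\big(\theta(\tau-\sigma)-\theta^2\tau/2\big)$ is a supermartingale. The number of queries is bounded, so the final value of $M$ has expectation at most $1$.

At the end of the search $\sigma\le w(F)$, and $\tau\le2|F|$ by \eqref{e:list}. If $\tau-\sigma\ge\eps|F|/8$, then $\log M\ge\eps^2|F|/256\ge\eps^3k/25600$. Hence, by Markov's inequality, with the probability stated in the lemma we have
\begin{equation}\label{e:tau}
\tau\le w(F)+\frac{\eps|F|}{8}.
\end{equation}

\subsubsection*{Counting edges}
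Assume \eqref{e:tau}. Each pair $(v,u)$ with $v\in F$ and $u\in N'(v)$ was queried, skipped or abandoned. At most $2e_G(F)$ pairs were skipped, and at most $r$ vertices $v$ had pairs abandoned. Summing \eqref{e:list} over $F$, we obtain
\[
w(F)+\frac{\eps|F|}{2}\le\tau+2p\,e_G(F)+\frac{2|F|}{\ell}.
\]
Since $2/\ell\le\eps/8$, this and \eqref{e:tau} give $2p\,e_G(F)\ge\eps|F|/4$, and so $e_G(F)\ge\eps k|F|/16$.

A vertex of $F$ lying in no $A_i$ was either discovered before the last root or belongs to the unsealed cluster of that root. There are at most $\eps k/100+\ell\le\eps k/50$ such vertices, and they meet at most $\eps k|F|/50$ edges of $G[F]$. At most $\ell|F|\le\eps k|F|/100$ edges lie inside the sets $A_i$. This leaves at least
\[
\Big(\frac1{16}-\frac3{100}\Big)\eps k|F|\ge\frac{\eps k\ell r}{32}
\]
edges between different sets $A_i$. As the left-hand side is positive, $r\ge2$.
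\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $D_0$ and $c_0$ be as in Lemma~\ref{l:key}, and put $K:=256D_0$.

Suppose first that $p=\frac{1+\eps}{k}$ with $0<\eps\le1$. Since $h(G_p)\ge1$, by taking $c$ small we may assume that $\eps^3k\ge8K^2$. Let $p_1:=\frac{1+\eps/2}{k}$ and $p_2:=\frac{\eps}{2k}$. We can couple $G_p$ to contain the union of independent copies of $G_{p_1}$ and $G_{p_2}$.

The integer $\ell:=\lceil K/\eps^2\rceil$ satisfies $32/\eps\le\ell\le2K/\eps^2\le\eps k/200$. We may thus apply Lemma~\ref{l:pieces} to $G_{p_1}$, with $\eps/2$ in place of $\eps$. With probability at least $1-\exp(-\eps^3k/204800)$ it gives connected sets $A_1,\dots,A_r$ with at least $\eps k\ell r/64$ edges of $G$ between them. Condition on such an outcome of $G_{p_1}$.

Let $\Gamma$ be the graph on $[r]$ in which $ij$ is an edge if $G_{p_2}$ has an edge between $A_i$ and $A_j$. It is a minor of $G_p$, and its edges are independent. If $m_{ij}$ edges of $G$ join $A_i$ to $A_j$, then
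\[
p_2m_{ij}\le4\ell^2p_2\le\frac{8K^2}{\eps^3k}=:q\le1,
\]
so $\frac12p_2m_{ij}\le\PP(ij\in\Gamma)\le q$. Consequently
\[
\EE(e(\Gamma))\ge\frac{p_2}{2}\cdot\frac{\eps k\ell r}{64}=\frac{\eps^2\ell r}{256}\ge D_0r.
\]
By Lemma~\ref{l:key}, $h(\Gamma)\ge s$ with probability at least $1-e^{-s}$, where
\[
s=\frac{c_0D_0}{K\sqrt{8\log D_0}}\,\eps^{3/2}\sqrt k.
\]
As $\eps^3k\ge\eps^{3/2}\sqrt k$, the theorem follows in this case.

If $2<kp\le2D_0$, then $t(k,p)=O(\sqrt k)$ and $G_p$ contains a copy of $G_{2/k}$, so the case $\eps=1$ suffices. If $kp>2D_0$, we apply Lemma~\ref{l:key} to $\Gamma=G_p$ with $D=kp/2$ and $q=p$.
\end{proof}

\section{The dense case: proof of Lemma \ref{l:dense}}\label{s:dense}
Bounds of the order required in Lemma~\ref{l:dense} are known for edge expanders, by work of Krivelevich and Nenadov \cite{KN21} and of Li, Xu and Zhou \cite{LXZ26}. We give a direct argument that avoids extracting an expander.

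\begin{definition}
Let $\eta:=10^{-6}$. A graph on $n$ vertices is \emph{nearly complete} if its minimum degree is at least $(1-\eta)n$.
\end{definition}

\begin{proof}[Proof of Lemma \ref{l:dense}]
We combine two claims. The first turns a dense host into a nearly complete one.

\begin{claim}\label{c:reduce}
For every $\alpha>0$ there are $\beta,C>0$ with the following property. If $G$ has $n$ vertices and at least $\alpha n^2$ edges, and $C/n\le p\le1$, then with probability at least $\frac12$ there is a family of at least $\beta n$ disjoint connected sets in $\Gamma(pG/2)$ such that the graph $G'$ on this family, in which two sets are adjacent when an edge of $G$ joins them, is nearly complete.
\end{claim}

The second deals with nearly complete hosts.

\begin{claim}\label{c:complete}
There are absolute constants $C'\ge2$ and $c'>0$ such that, if $G$ is a nearly complete graph on $n$ vertices and $C'/n\le p\le1$, then $\hb(pG)\ge c'n\sqrt{p/\log(np)}$.
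\end{claim}

Take $C_\alpha:=\max\{2,C,2C'/\beta\}$. The contraction of $pG/2$ to the family from Claim~\ref{c:reduce} is bounded below by $pG'/2$, and $\beta n\le|G'|\le n$. By Lemma~\ref{l:sprinkle} and Claim~\ref{c:complete},
\[
\hb(pG)\ge\frac12\,c'\beta n\sqrt{\frac{p}{2\log(np)}}.\qedhere
\]
\end{proof}

We now prove the two claims. In both proofs $np$, and hence $n$, may be taken as large as we need. The first proof starts with a standard application of dependent random choice (see \cite{FS11}).

\begin{proof}[Proof of Claim \ref{c:reduce}]
Let $\zeta:=\eta/100$ and $\gamma:=\zeta\alpha^2$, and choose a positive integer $K$ with $(1-\gamma/4)^K\le\zeta$. Call a pair of vertices \emph{poor} if they have fewer than $\gamma n$ common neighbours in $G$.

Let $U$ be the neighbourhood of a uniformly random vertex, and let $P$ be the number of poor pairs in $U$. Then $\EE(|U|^2)\ge4\alpha^2n^2$ and $\EE(P)\le\gamma n^2/2$, so some outcome has $|U|^2-2P/\zeta\ge\alpha^2n^2$. For this outcome $|U|\ge\alpha n$ and $P\le2\zeta\binom{|U|}{2}$. By averaging, $U$ has a subset $W$ of size $m:=\lfloor\gamma n/(4K)\rfloor$ containing at most $2\zeta\binom m2$ poor pairs.

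Write $\Gamma(pG/2)$ as the union of independent copies $\Gamma_1,\dots,\Gamma_K$ of $\Gamma(pG/(2K))$. For each $u\in W$ in turn we build a star centred at $u$ in $K$ steps. A vertex is \emph{available} if it is outside $W$ and is not yet a leaf. In step $j$ we expose the edges of $\Gamma_j$ from $u$ to the available vertices. If there are any, we choose one uniformly at random and make its other end a leaf of the star. At most $(K+1)m\le\gamma n/2$ vertices are ever unavailable.

Suppose that $u,v\in W$ do not form a poor pair. In each step for $u$, at least $\gamma n/2$ of their common neighbours are available. The step therefore finds a leaf with probability at least $1-e^{-\gamma np/(4K)}\ge\frac12$. By symmetry this leaf is uniform among the available neighbours of $u$ in $G$, so it is adjacent to $v$ in $G$ with probability at least $\gamma/2$. Hence the probability that no edge of $G$ joins the stars at $u$ and $v$ is at most $(1-\gamma/4)^K\le\zeta$.

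The expected number of pairs of stars not joined in $G$ is thus at most $3\zeta\binom m2$, and with probability at least $\frac12$ there are at most $3\zeta m^2$ such pairs. In this event, discard the stars that lie in more than $12\zeta m$ of these pairs. We keep $m'\ge m/2$ stars, and each is joined to at least $m'-1-24\zeta m'\ge(1-\eta)m'$ of the others.
\end{proof}

For the second claim we cut a long path into branch sets, and connect the pairs that are not yet joined by longer and longer pieces of the rest of the path. This strategy comes from Fountoulakis, K\"uhn and Osthus \cite{FKO08}. We carry it out greedily, one pair at a time.

\begin{proof}[Proof of Claim \ref{c:complete}]
Let $D:=np$ and $p_0:=40/n\le p/2$. The graph $\Gamma(pG)$ contains independent copies $\Gamma_1$ of $\Gamma(p_0G)$ and $\Gamma_2$ of $\Gamma(pG/2)$. In this proof $o(1)$ refers to $n\to\infty$.

Any two disjoint sets of $\lceil n/4\rceil$ vertices have at least $n^2/20$ edges of $G$ between them. The probability that some two such sets are not joined in $\Gamma_1$ is therefore at most $4^ne^{-2n}=o(1)$. By Lemma~\ref{l:path}, with probability $1-o(1)$ the graph $\Gamma_1$ has a path $P$ on at least $n/3$ vertices.

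Suppose first that $p\ge n^{-1/2}$. Let $\ell:=\lceil p^{-1/2}\rceil$, and take $m:=\lfloor n/(3\ell)\rfloor$ disjoint subpaths of $P$ with $\ell$ vertices each. Note that $m\ge n/(4\ell)\ge n\sqrt p/8$. Each subpath meets at most $\eta n\ell$ non-edges of $G$, so it sends at least $\ell^2/2$ edges of $G$ to all but at most $2\eta n/\ell\le8\eta m$ of the others. Hence in the contraction of $pG/2$ to these subpaths, at least $m^2/4$ pairs have weight at least $p\ell^2/4\ge\frac14$. The contraction is thus bounded below by an $(m/16,1)$-weighting. Since $\log m\le\log n\le2\log D$, the claim follows from Lemma~\ref{l:sprinkle} and Corollary~\ref{c:KT}.

From now on suppose that $p<n^{-1/2}$, and let
\[
\ell:=\Big\lceil3\sqrt{\frac{\log D}{p}}\,\Big\rceil\ge n^{1/4},\qquad r:=\Big\lfloor\frac{n}{6\ell}\Big\rfloor\ge\frac{n}{48}\sqrt{\frac{p}{\log D}}.
\]
It suffices to show that $h(\Gamma_1\cup\Gamma_2)\ge r/2$ with probability at least $\frac14-o(1)$.

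\subsubsection*{The branch sets}
Consider pairs $(v,Q)$ in which $Q$ is a path of $\Gamma_1$ on $\ell$ vertices, at least half of which are not adjacent to the vertex $v$ in $G$. The expected number of such pairs is at most
\[
n\cdot2^\ell\eta^{\ell/2}n^\ell p_0^{\ell-1}\le n^2(80\sqrt\eta)^\ell=o(1).
\]
Fix an outcome of $\Gamma_1$ in which $P$ exists and there is no such pair. Cut an initial segment of $P$ into subpaths $B_1,\dots,B_r$ with $\ell$ vertices each. The rest of $P$ is a path $R$ on at least $n/6$ vertices. Every vertex has at least $\ell/2$ neighbours in $G$ in each $B_i$. So for any set $I$ disjoint from $B_i$,
\begin{equation}\label{e:join}
\PP(\Gamma_2\text{ has no edge between }I\text{ and }B_i)\le e^{-p\ell|I|/4}.
\end{equation}

Expose the edges of $\Gamma_2$ between the sets $B_i$. Let $H$ be the graph on $[r]$ whose edges are the pairs $ij$ for which $B_i$ and $B_j$ are not joined, and let $u_0:=e(H)$. By \eqref{e:join}, each pair belongs to $H$ with probability at most $D^{-2}$. So with probability at least $\frac12$ we have $u_0\le r^2/D^2$, and we condition on such an outcome. As $r\le n/\ell$ and $p\ell^2\ge1$, it follows that
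\begin{equation}\label{e:u0}
u_0\le\frac nD\qquad\text{and}\qquad\frac{\sqrt{u_0}}{p\ell}\le\frac nD.
\end{equation}

\subsubsection*{Joining the remaining pairs}
Initially the $i$th branch set is $B_i$. While $H$ has $u>0$ edges, we perform one of the following steps.
\begin{enumerate}[(a)]
\item\label{s:delete} If some vertex $i$ has degree greater than $\sqrt u$ in $H$, delete it from $H$ and discard the $i$th branch set.
\item\label{s:request} Otherwise \emph{request} the next $\lceil4/(p\ell\sqrt u)\rceil$ unused vertices of $R$. If there are not enough, the process fails. If there are, they form a subpath $I$, which we mark as used, and we expose the edges of $\Gamma_2$ between $I$ and the sets $B_i$. If $I$ is joined to both $B_i$ and $B_j$ for some edge $ij$ of $H$, choose one such edge, delete it from $H$, and add $I$ to the $i$th branch set.
\end{enumerate}
The branch sets stay disjoint and connected in $\Gamma_1\cup\Gamma_2$, and two surviving branch sets are joined whenever the corresponding pair is not an edge of $H$. Each step of type (\ref{s:delete}) lowers $\sqrt u$ by at least $\frac12$, so there are at most $2\sqrt{u_0}\le r/2$ such steps. Thus, unless the process fails, it ends with a complete minor of order at least $r/2$.

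Consider a request that is met. By \eqref{e:join}, given the history, $I$ is joined to the sets $B_i$ independently, each with probability at least $1-e^{-1/\sqrt u}\ge\theta:=1/(2\sqrt u)$. To bound the chance of deleting an edge from below, we may assume that all these probabilities equal $\theta$. Let $Y$ count the edges $ij$ of $H$ for which $I$ is joined to both $B_i$ and $B_j$. Since $H$ has maximum degree at most $\sqrt u$,
\[
\EE(Y)=u\theta^2=\frac14,\qquad\EE(Y^2)\le u\theta^2+2u^{3/2}\theta^3+u^2\theta^4=\frac9{16}.
\]
By the Cauchy--Schwarz inequality, $\PP(Y>0)\ge\frac19$.

Hence, for each value of $u$, the expected number of requests made while $e(H)=u$ is at most $9$. By \eqref{e:u0}, the expected total number of vertices requested is at most
\[
9\sum_{u=1}^{u_0}\Big(1+\frac{4}{p\ell\sqrt u}\Big)\le9u_0+\frac{72\sqrt{u_0}}{p\ell}\le\frac{81n}{D}\le\frac n{12}.
\]
The process fails only if more than $n/6$ vertices are requested in total, which by Markov's inequality has probability at most $\frac12$. Altogether, $h(\Gamma_1\cup\Gamma_2)\ge r/2$ with probability at least $\frac14-o(1)$, as required.
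\end{proof}

\end{document}
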